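\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\T}{{\sf T}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Th}{Theorem}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[Th]{Remark}

\title[The Gram matrix of mixture models]{A short proof of spectral confinement\\
for the Gram matrix of mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a $p\times n$ matrix with independent centered real Gaussian
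columns, whose covariances take $k$ values. A theorem of Benaych-Georges and
Couillet states that, for $n$ and $p$ large and comparable, the spectral
distribution of $W^\T W$ is close to a deterministic measure $\mu$, that no
eigenvalue stays away from $\operatorname{supp}\mu\cup\{0\}$, and that $\mu$ has
a continuous density off the origin. We give a short self-contained proof.
Outliers are excluded by comparing two scales: a first order computation shows
that a window of length $O(n^{-1/2})$ in a gap contains $o(1)$ eigenvalues on
average, whereas each eigenvalue is concentrated in a deterministic window of
that length. The continuity of the density is obtained without the positivity
and linear independence assumptions of the original statement.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Consider $n$ independent centered Gaussian vectors of $\R^p$, divided into $k$
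classes, the vectors of class $a$ having covariance $p^{-1}C_a$, and let $W$ be
the matrix having them as columns. Benaych-Georges and Couillet
\cite[Th.~1]{BC} describe the spectrum of the Gram matrix $W^\T W$ by means of a
deterministic measure $\mu$, defined by $k$ coupled equations. Their motivation
comes from multi-antenna communications and from kernel spectral clustering
\cite{CB}. In the latter, the classes are read from isolated eigenvalues, so one
has to know where the noise alone can place an eigenvalue.

Our aim is to prove their theorem with as few tools as possible. The delicate
assertion is the absence of eigenvalues in the gaps of $\mu$. We obtain it as
follows. One integration by parts and the Poincar\'e inequality show that, in a
gap, an interval of length $\ell\ge n^{-3/5}$ contains $O(n^{2/5}\ell)$
eigenvalues on average. This bound is crude, as it leaves room for $n^{2/5}$
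outliers. However, the $j$-th eigenvalue lies with probability at least $1/2$ in
a \emph{deterministic} interval of length $O(n^{-1/2})$. Since
$n^{2/5}n^{-1/2}\to0$, this interval cannot be in a gap, whatever $j$ is.

Earlier proofs of such statements rest on finer estimates. Bai and Silverstein
\cite{BS}, for $k=1$, bound high moments of martingales; see \cite{ZZXS} for
columns with distinct covariances, under additional non-degeneracy assumptions.
Haagerup and Thorbj{\o}rnsen \cite{HT} compute the expected Stieltjes transform
up to $O(n^{-2})$, and Kammoun and Alouini \cite{KA} treat complex Gaussian
columns with distinct covariances in this spirit. For real entries this method
meets a term of order $n^{-1}$, which has to be identified and whose support has
to be located \cite{Sch}. The most direct route known to us is to apply to a
linearization of $W^\T W$ the theorem of Bandeira, Boedihardjo and van Handel
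\cite[Th.~2.1]{BBH}. That theorem is quantitative and far more general than what
is proved here. It is obtained by interpolating high moments of the resolvent
between the matrix and a free model, which one must then identify with $\mu$.
The argument below needs no moment beyond the variance, no correction term and no
free model. As for \cite[\S4.3]{BC}, it passes from a bound on the norm of the
expected resolvent to a bound on the norm of the resolvent by an appeal to
concentration. We were unable to complete this step, because the expected
resolvent is scalar on each class and, at a fixed point of $\C\setminus\R$, is
asymptotically insensitive to any single eigenvalue. No result of \cite{BC} is
used here.

Most of our ingredients are borrowed. The derivation of loop equations from
Gaussian calculus is classical \cite{PS,BC}, and so is the continuity argument in
$\Im z$, familiar from local laws. The semi-metric of Lemma~\ref{lem:stab} was
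used for these equations by Louart and Couillet \cite{LC,Lou} and by Chouard
\cite{Cho}; see also \cite{HRS} for the underlying hyperbolic contraction.
Part (ii) of that lemma is the boundedness argument of \cite[\S5]{BC}. Solutions
are constructed by replicating the model in \cite{JR,Dei}. The algebraicity of
such Stieltjes transforms is a known phenomenon \cite{And,SS}, and much finer
regularity is available under non-degeneracy assumptions \cite{AEK}. What we have
not seen elsewhere is the comparison of scales described above.

\subsection{Model presentation}
The integer $k$ is fixed. For each $n$ we are given positive integers
$p,n_1,\ldots,n_k$ with $n_1+\cdots+n_k=n$, and real positive semi-definite
$p\times p$ matrices $C_1,\ldots,C_k$. We assume that the operator norms
$\|C_a\|$ are bounded and that the ratios
$$c_0=\frac pn,\qquad c_a=\frac{n_a}{n},\qquad
\gamma_a=\frac{n_a}{p}\qquad(1\le a\le k)$$
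are bounded above and below by positive constants. A \emph{constant}, including
one implied by $O(\cdot)$, depends only on $k$, on these bounds and, in
Sections~\ref{sec:approx} and~\ref{sec:th}, on a fixed number $\eps$. With
$Z_a\in\R^{p\times n_a}$ independent standard Gaussian matrices, set
$$W=[w_1,\ldots,w_n]:=p^{-1/2}[C_1^{1/2}Z_1,\ldots,C_k^{1/2}Z_k].$$
Let $\mathcal{C}_a$ be the set of indices of the columns in the $a$-th block. The
eigenvalues of $W^\T W$ are $\lambda_1\ge\cdots\ge\lambda_n$, and
$\mu_{W^\T W}:=n^{-1}\sum_j\delta_{\lambda_j}$. We fix a constant $L$ such that
$$\sqrt L\ge1+\sum_{a=1}^k\|C_a\|^{1/2}(1+\sqrt{\gamma_a}).$$
Throughout, $z=x+\ii\eta$ belongs to $\C^+:=\{\Im z>0\}$, the Stieltjes transform
of a measure $\nu$ is $m_\nu(z)=\int(t-z)^{-1}\nu(\ud t)$, and $\|\cdot\|_2$ is
the Hilbert--Schmidt norm. We put
$$Q:=(W^\T W-z)^{-1},\qquad\tQ:=(WW^\T-z)^{-1},\qquad
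q_a:=\frac1{n_a}\sum_{i\in\mathcal{C}_a}Q_{ii},\qquad u_a:=\E q_a.$$

\subsection{Main results}

\begin{Th}\label{th}
Let $g_1,\ldots,g_k$ be given by Proposition~\ref{prop:def}. Then
$c_0\sum_ac_ag_a$ is the Stieltjes transform $m_\mu$ of a deterministic
probability measure $\mu$, depending on $n$, with compact support $\Sc$.
Moreover:
\begin{itemize}
\item[(i)] almost surely, $\int f\,\ud\mu_{W^\T W}-\int f\,\ud\mu\to0$ for every
bounded continuous $f$;
\item[(ii)] almost surely, $\max_{j}\dist(\lambda_j,\Sc\cup\{0\})\to0$;
\item[(iii)] for each $n$, $m_\mu$ has a continuous extension to $\C^+\cup\R^*$,
where $\R^*=\R\setminus\{0\}$, and the restriction of $\mu$ to $\R^*$ has the
continuous density $\pi^{-1}\Im m_\mu(x)$.
\end{itemize}
\end{Th}

\begin{rem}
In \cite{BC}, part (iii) is stated for $C_1,\ldots,C_k,I_p$ positive definite and
linearly independent, and Remark~2 there suggests that this can be relaxed. We
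need neither condition.
\end{rem}

\begin{propo}[Definition of $g_1,\ldots,g_k$]\label{prop:def}
For each $z\in\C^+$, the system
\begin{equation}\label{eq:sys}
c_0g_a=-\frac{1}{z(1+\tilde g_a)},\qquad
\tilde g_a=-\frac1{zp}\tr C_a\Big(I_p+\sum_{b=1}^kc_bg_bC_b\Big)^{-1}
\qquad(1\le a\le k)
\end{equation}
has exactly one solution with $\Im g_a\ge0$ for all $a$. Each $m_a:=c_0g_a$ is
the Stieltjes transform of a probability measure $\nu_a$ on $[0,L]$. If $\Sc$ is
the support of $\mu:=\sum_ac_a\nu_a$ and $d(z):=\dist(z,\Sc\cup\{0\})$, then
\begin{equation}\label{eq:bounds}
|m_a|\le\frac1{d(z)},\qquad\Im m_a\le\frac{\eta}{d(z)^2},\qquad
\Big\|\Big(I_p+\sum_{b=1}^kc_bg_bC_b\Big)^{-1}\Big\|\le\frac{|z|}{d(z)}.
\end{equation}
\end{propo}

The Stieltjes transform of a probability measure on $\R_+$ also satisfies
$\Im(zm_a)\ge0$ and $|m_a|\le\eta^{-1}$, so these are the functions of
\cite[Prop.~3]{BC}; they extend to $\Im z<0$ by conjugation. Parts (i) and (ii)
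of the theorem both come from the following estimate.

\begin{propo}[Deterministic equivalent]\label{prop:approx}
Fix $\eps\in(0,1)$ and let
$$\Gamma:=\{z=x+\ii\eta\ ;\ |x|\le L+1,\ n^{-3/5}\le\eta\le2,\ d(z)\ge\eps\}.$$
For $n$ large enough, uniformly in $z\in\Gamma$ and in $a$,
$$u_a-m_a=O(n^{-4/5}),\qquad\Im u_a=O(\eta).$$
\end{propo}

\section{Proofs: preliminary lemmas}

\subsection{Stability of the equations}
For $v\in\C^k$, let $A(v):=I_p+\sum_b\gamma_bv_bC_b$ and, whenever they make
sense,
$$\phi_a(v):=-\frac1p\tr C_aA(v)^{-1},\qquad\zeta_a(v):=-\frac1{v_a}-\phi_a(v).$$
In terms of $m=(m_1,\ldots,m_k)$, the system \eqref{eq:sys} reads
\begin{equation}\label{eq:sys2}
\zeta_a(m)=z\qquad(1\le a\le k).
\end{equation}
The matrix $A(v)$ is invertible for $v\in(\C^+)^k$. Indeed, if $A(v)y=0$, then
$\Im(y^*A(v)y)=0$ forces $C_by=0$ for all $b$, whence $y=0$. The resolvent
identity gives
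\begin{equation}\label{eq:diff}
\phi_a(v)-\phi_a(v')=\sum_b(v_b-v_b')\,\frac{\gamma_b}{p}
\tr C_aA(v)^{-1}C_bA(v')^{-1},
\end{equation}
and in particular, for $v'=\bar v$,
\begin{equation}\label{eq:ward}
\Im\phi_a(v)=\sum_bT_{ab}(v)\,\Im v_b,\qquad
T_{ab}(v):=\frac{\gamma_b}{p}\big\|C_a^{1/2}A(v)^{-1}C_b^{1/2}\big\|_2^2.
\end{equation}
For $v,v'\in(\C^+)^k$, set
$$\delta(v,v'):=\max_a\frac{|v_a-v_a'|}{\sqrt{\Im v_a\,\Im v_a'}}.$$

\begin{lem}\label{lem:stab}
Suppose that $v$, $v'$, $\zeta(v)$ and $\zeta(v')$ belong to $(\C^+)^k$. Then
\begin{itemize}
\item[(i)] $\delta(v,v')\le\delta(\zeta(v),\zeta(v'))$;
\item[(ii)] $|v_a\phi_a(v)|\le\gamma_a^{-1/2}$ for all $a$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $\delta=\delta(v,v')$, and let $a$ achieve the maximum. As $A(v')$ is
symmetric, \eqref{eq:diff}, \eqref{eq:ward} and two uses of the Cauchy--Schwarz
inequality give
$$|\phi_a(v)-\phi_a(v')|\le\sum_b|v_b-v_b'|\sqrt{T_{ab}(v)T_{ab}(v')}
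\le\delta\sqrt{\Im\phi_a(v)\,\Im\phi_a(v')}.$$
On the other hand, $\Im v_a/|v_a|^2=\Im\zeta_a(v)+\Im\phi_a(v)$, so
$$\Big|\frac1{v_a}-\frac1{v_a'}\Big|
=\delta\sqrt{\frac{\Im v_a}{|v_a|^2}\,\frac{\Im v_a'}{|v_a'|^2}}
\ge\delta\sqrt{\Im\zeta_a(v)\,\Im\zeta_a(v')}
+\delta\sqrt{\Im\phi_a(v)\,\Im\phi_a(v')}.$$
Subtracting, we get
$|\zeta_a(v)-\zeta_a(v')|\ge\delta\sqrt{\Im\zeta_a(v)\,\Im\zeta_a(v')}$.

(ii) By \eqref{eq:ward} and the inequality $|\tr X|^2\le p\|X\|_2^2$,
\[\frac{\Im v_a}{|v_a|^2}\ge\Im\phi_a(v)\ge T_{aa}(v)\,\Im v_a
\ge\gamma_a|\phi_a(v)|^2\,\Im v_a.\qedhere\]
\end{proof}

\subsection{Loop equations}
Each $u_a$ is the Stieltjes transform of a probability measure on $\R_+$. Hence
$u=(u_1,\ldots,u_k)\in(\C^+)^k$, $|u_a|\le\eta^{-1}$ and $\Im(zu_a)\ge0$. The last
inequality shows that $\Im(y^*zA(u)y)\ge\eta\|y\|^2$ for all $y\in\C^p$, so
\begin{equation}\label{eq:apriori}
\|A(u)^{-1}\|\le|z|/\eta.
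\end{equation}
All error terms will be expressed through
\begin{equation}\label{eq:theta}
\theta:=\frac1n\E\|\tQ W\|_2^2=\frac1n\E\sum_j\frac{\lambda_j}{|\lambda_j-z|^2}
=\frac1\eta\sum_ac_a\Im(zu_a),\qquad
\Ec:=\theta\Big(\frac1n+\frac{|z|}{n^2\eta^2}\Big).
\end{equation}

\begin{lem}\label{lem:loop}
For all $z\in\C^+$, all $a$ and all deterministic $B\in\C^{p\times p}$, we have
$\Var q_a=O(\theta n^{-2}\eta^{-2})$ and
\begin{align}
\tfrac1p\tr B\big(z\,\E\tQ+A(u)^{-1}\big)&=O\big(\|B\|\,\|A(u)^{-1}\|\,\Ec\big),
\label{eq:loop1}\\
1+u_a(z+\phi_a(u))&=O\big((1+|u_a|\,\|A(u)^{-1}\|)\,\Ec\big).\label{eq:loop2}
\end{align}
\end{lem}

\begin{proof}
Let $D_a$ be the diagonal projection onto the coordinates in $\mathcal{C}_a$. As
functions of $W$, $\tr B\tQ$ and $\tr D_aQ$ have gradients $-\tQ(B+B^\T)\tQ W$
and $-2\tQ WD_aQ$. Since $\|Q\|,\|\tQ\|\le\eta^{-1}$, the Poincar\'e inequality
\eqref{eq:poincare} yields
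\begin{equation}\label{eq:var}
\Var\big(\tfrac1p\tr B\tQ\big)=O\Big(\frac{\|B\|^2\theta}{n^2\eta^2}\Big),\qquad
\Var q_a=O\Big(\frac{\theta}{n^2\eta^2}\Big).
\end{equation}
From $W^\T\tQ W=I_n+zQ$ we get $w_i^\T\tQ w_i=1+zQ_{ii}$. The Jacobian matrix of
$w_i\mapsto\tQ w_i$ is therefore
$$(1-w_i^\T\tQ w_i)\tQ-\tQ w_iw_i^\T\tQ=-zQ_{ii}\tQ-\tQ w_iw_i^\T\tQ,$$
and Stein's formula \eqref{eq:stein} gives, for $i\in\mathcal{C}_a$,
$$\E\,w_i^\T B\tQ w_i=-z\,\E\big[Q_{ii}\,\tfrac1p\tr C_aB\tQ\big]
-\tfrac1p\E\,w_i^\T\tQ C_aB\tQ w_i.$$
Average this over $i\in\mathcal{C}_a$. The last term is at most
$p^{-1}\|C_aB\|\,\E\|\tQ w_i\|^2$ in modulus, so it contributes
$O(\|B\|\theta/n)$. In the other term, we factorize the expectation and bound the
covariance by \eqref{eq:var}. This gives
\begin{equation}\label{eq:master}
\frac1{n_a}\sum_{i\in\mathcal{C}_a}\E\,w_i^\T B\tQ w_i
=-zu_a\,\tfrac1p\tr(C_aB\,\E\tQ)+O(\|B\|\Ec).
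\end{equation}
Multiply \eqref{eq:master} by $\gamma_a$ and sum over $a$. As
$\tQ WW^\T=I_p+z\tQ$, we obtain
$$\tfrac1p\tr\big(B+zA(u)B\,\E\tQ\big)=O(\|B\|\Ec),$$
and replacing $B$ by $A(u)^{-1}B$ proves \eqref{eq:loop1}. Next,
\eqref{eq:master} with $B=I_p$ reads
$$1+zu_a=-u_a\,\tfrac zp\tr(C_a\E\tQ)+O(\Ec).$$
Inserting \eqref{eq:loop1} with $B=C_a$ proves \eqref{eq:loop2}.
\end{proof}

\subsection{Concentration of the eigenvalues}

\begin{lem}\label{lem:conc}
There are a constant $\kappa>0$ and deterministic points
$x_1,\ldots,x_n\in[0,L]$ such that $\p(\lambda_1>L)\le2e^{-\kappa n}$ and
$$\p(|\lambda_j-x_j|\ge t)\le2e^{-\kappa nt^2}\qquad(1\le j\le n,\ 0<t\le1).$$
\end{lem}

\begin{proof}
Let $x_j:=(\E\sqrt{\lambda_j})^2$. By \eqref{eq:gordon},
$\sqrt{x_j}\le\E\|W\|\le\sqrt L-1$. By Weyl's inequality, $\sqrt{\lambda_j}$ is a
$1$-Lipschitz function of $W$, hence an $O(n^{-1/2})$-Lipschitz function of
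$(Z_1,\ldots,Z_k)$. If $|\sqrt{\lambda_j}-\sqrt{x_j}|<t/(2\sqrt L)$, then
$\lambda_j\le L$ and $|\lambda_j-x_j|<t$. Both bounds now follow from
\eqref{eq:conc}.
\end{proof}

\section{Proof of Proposition \ref{prop:def}}

\subsection{Uniqueness}
If $m$ solves \eqref{eq:sys2} and $\Im m_a\ge0$ for all $a$, then
$\Im(-1/m_a)\ge\eta$ by \eqref{eq:ward}, so $m\in(\C^+)^k$. Two such solutions
coincide by Lemma~\ref{lem:stab}(i).

\subsection{Existence}
Fix $n$. For $r\ge1$, let $W_r$ be the model with parameters $rp$, $rn_a$ and
$I_r\otimes C_a$. It has the same ratios, the same norms and the same functions
$\phi_a$ as $W$. Let $\nu_a^r$ be the probability measure whose Stieltjes
transform is the function $u_a$ of this model. For a Borel set $E$, let
$\rho^r(E)$ be the average of the $r$ diagonal $p\times p$ blocks of
$\E\,\mathbf 1_E(W_rW_r^\T)$. This is a measure with positive semi-definite values
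and total mass $I_p$.

By Lemma~\ref{lem:conc}, the masses of $\nu_a^r$ and $\rho^r$ outside $[0,L]$
tend to $0$ as $r\to\infty$. Along a subsequence, these measures thus converge
weakly to measures $\nu_a$ and $\rho$ on $[0,L]$, of masses $1$ and $I_p$. Call
$m_a$ and $M$ their Stieltjes transforms. For fixed $z$, we have
$\theta\le|z|/\eta^2$, so $\Ec\to0$ as $r\to\infty$. Apply Lemma~\ref{lem:loop}
to $W_r$ and $I_r\otimes B$, and use \eqref{eq:apriori}. In the limit,
$$zM=-A(m)^{-1},\qquad1+m_a(z+\phi_a(m))=0,$$
so that $m$ solves \eqref{eq:sys2}.

\subsection{Bounds away from the support}
The first two bounds in \eqref{eq:bounds} hold because $\nu_a$ is supported by
$\Sc$. The matrices $W_rW_r^\T$ and $W_r^\T W_r$ have the same nonzero
eigenvalues, which gives in the limit
$$\tr\rho=n\mu+(p-n)\delta_0.$$
Being positive, $\rho$ is therefore supported by $\Sc\cup\{0\}$. As its mass is
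$I_p$, the Cauchy--Schwarz inequality gives $|y^*My'|\le\|y\|\|y'\|/d(z)$ for all
$y,y'\in\C^p$. Hence $\|A(m)^{-1}\|=|z|\,\|M\|\le|z|/d(z)$.\qed

\section{Proof of Proposition \ref{prop:approx}}\label{sec:approx}

Let $\Delta(z):=\max_a|u_a-m_a|$. We claim that, for $n$ large enough and
uniformly in $z\in\Gamma$,
\begin{equation}\label{eq:boot}
\Delta(z)\le\eta\quad\Longrightarrow\quad\Delta(z)=O(n^{-4/5}).
\end{equation}
Assume that $\Delta(z)\le\eta$. By \eqref{eq:bounds}, $u_a=O(1)$ and
$\Im u_a=O(\eta)$. Hence \eqref{eq:theta} gives $\theta=O(1)$ and, as
$\eta\ge n^{-3/5}$, $\Ec=O(n^{-4/5})$. In the identity
$$A(u)^{-1}=A(m)^{-1}+A(m)^{-1}\big(A(m)-A(u)\big)A(u)^{-1},$$
the three factors of the last term have norms $O(1)$, $O(\eta)$ and
$O(\eta^{-1})$, by \eqref{eq:bounds}, our assumption and \eqref{eq:apriori}
respectively. Thus $\|A(u)^{-1}\|=O(1)$ and $\phi_a(u)=O(1)$, and
\eqref{eq:loop2} becomes
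$$1+u_a(z+\phi_a(u))=O(n^{-4/5}).$$
For large $n$, this forces $1/u_a=O(1)$. Dividing by $u_a$, we get
$\zeta_a(u)=z+O(n^{-4/5})$, and in particular $\Im\zeta_a(u)\ge\eta/2$. Since
$\zeta_a(m)=z$, Lemma~\ref{lem:stab}(i) gives $\delta(u,m)=O(n^{-4/5}/\eta)$.
Finally,
$$|u_a-m_a|\le\delta(u,m)\sqrt{\Im u_a\,\Im m_a}=O(n^{-4/5}),$$
which proves \eqref{eq:boot}.

As $n^{-4/5}=o(\eta)$ uniformly on $\Gamma$, it follows that for large $n$ the
continuous function $\Delta/\eta$ takes no value in $(1/2,1]$ on $\Gamma$. Every
$z\in\Gamma$ is joined to $x+2\ii$ by a vertical segment contained in $\Gamma$.
At $x+2\ii$ we have $|u_a|,|m_a|\le1/2$, so $\Delta/\eta\le1/2$. Therefore
$\Delta\le\eta$ on all of $\Gamma$, and both assertions follow from
\eqref{eq:boot} and \eqref{eq:bounds}.\qed

\section{Proof of Theorem \ref{th}}\label{sec:th}

The first assertion is contained in Proposition~\ref{prop:def}.

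\subsection{Weak convergence}
The Stieltjes transform of $\mu_{W^\T W}$ is $\sum_ac_aq_a$. For $z=\ii\eta$ with
$1\le\eta\le2$, its mean is $m_\mu(z)+o(1)$ by Proposition~\ref{prop:approx}, and
its variance is $O(n^{-2})$ by Lemma~\ref{lem:loop}. By the Borel--Cantelli
lemma, almost surely $m_{\mu_{W^\T W}}(\ii\eta)-m_\mu(\ii\eta)\to0$ for all
rational $\eta\in[1,2]$. By Lemma~\ref{lem:conc}, almost surely both measures are
carried by $[0,L]$ for large $n$. On these events, every subsequence has a
further subsequence along which both measures converge weakly, and the two limits
have the same Stieltjes transform by analytic continuation. This proves (i).

\subsection{No eigenvalue outside the support}
Fix $\eps\in(0,1)$, take $\eta=n^{-3/5}$, and let $N(J)$ be the number of
eigenvalues in an interval $J$. If $|x|\le L+1$ and $d(x)\ge\eps$, then
$x+\ii\eta\in\Gamma$, and Proposition~\ref{prop:approx} gives
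\begin{equation}\label{eq:count}
\E N([x-\eta,x+\eta])\le\E\sum_j\frac{2\eta^2}{(\lambda_j-x)^2+\eta^2}
=2n\eta\sum_ac_a\Im u_a=O(n\eta^2)=O(n^{-1/5}).
\end{equation}
By Lemma~\ref{lem:conc}, there is a constant $\tau$ such that, for large $n$ and
every $j$, the interval $J_j:=[x_j-\tau n^{-1/2},x_j+\tau n^{-1/2}]$ contains
$\lambda_j$ with probability at least $1/2$. Suppose that $d(x_j)\ge2\eps$. Then
$J_j$ is covered by $O(n^{-1/2}/\eta)=O(n^{1/10})$ intervals to which
\eqref{eq:count} applies, so that
$$\tfrac12\le\E N(J_j)=O(n^{-1/10}),$$
with a constant independent of $j$. This is impossible for large $n$. Hence
$\max_jd(x_j)<2\eps$ for large $n$, and Lemma~\ref{lem:conc} yields
$$\p\big(\max_jd(\lambda_j)\ge3\eps\big)\le2ne^{-\kappa n\eps^2}.$$
The right-hand side is summable and $\eps$ is arbitrary, which proves (ii).

\subsection{Continuity of the density}
Here $n$ is fixed. Since $1+zm_a=-m_a\phi_a(m)$, Lemma~\ref{lem:stab}(ii) gives
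\begin{equation}\label{eq:bdd}
|m_a(z)|\le(1+\gamma_a^{-1/2})/|z|\qquad(z\in\C^+).
\end{equation}

Next, the field $\mathbb K:=\C(z,m_1,\ldots,m_k)$, a subfield of the meromorphic
functions on $\C^+$, is algebraic over $\C(z)$. Otherwise it would carry a nonzero
derivation $\partial$ vanishing on $\C(z)$, namely the partial derivative with
respect to one element of a transcendence basis, which extends to $\mathbb K$ in
characteristic zero \cite[Ch.~VIII, \S5]{Lang}. Apply $\partial$ to the rational
equations $1+m_a(z+\phi_a(m))=0$. We get $\sum_bH_{ab}\,\partial m_b=0$ for all
$a$, where
$$H_{ab}:=(z+\phi_a(m))\mathbf 1_{a=b}
+m_a\frac{\partial\phi_a}{\partial v_b}(m)\in\mathbb K.$$
As $z\to\infty$ in $\C^+$, we have $m\to0$ by \eqref{eq:bdd} and $A(m)\to I_p$,
so $H-zI_k$ stays bounded. Thus $\det H\ne0$ in $\mathbb K$. Hence
$\partial m_b=0$ for all $b$, and $\partial=0$, a contradiction.

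It follows that $P(z,m_\mu(z))=0$ for some irreducible polynomial $P$, necessarily
of positive degree in its second variable. Let $x\in\R^*$. By irreducibility,
$P(x,\cdot)$ is not the zero polynomial. The set of limit points of $m_\mu(z)$ as
$z\to x$ in $\C^+$ is
$$\bigcap_{0<s<|x|}\overline{m_\mu(\{z\in\C^+\ ;\ |z-x|<s\})}.$$
By \eqref{eq:bdd}, this is a decreasing intersection of nonempty compact connected
sets, so it is nonempty and connected. It consists of roots of $P(x,\cdot)$, so it
is a single point. Therefore $m_\mu$ has a limit at every point of $\R^*$, and
these limits define a continuous extension to $\C^+\cup\R^*$. Finally, for $f$
continuous with compact support in $\R^*$, Stieltjes inversion and dominated
convergence give
$$\int f\,\ud\mu=\lim_{\eta\downarrow0}\frac1\pi\int f(x)\,\Im m_\mu(x+\ii\eta)\,\ud x
=\frac1\pi\int f(x)\,\Im m_\mu(x)\,\ud x.$$
This proves (iii).\qed

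\appendix
\section{Gaussian tools}

We have used four standard facts. In the first two, the functions are complex
valued, of class $C^1$, and of polynomial growth together with their derivatives.

\emph{Stein's formula} \cite[\S2.1]{PS}. If $w\sim\mathcal N(0,\Sigma)$ in $\R^p$
and $F:\R^p\to\C^p$ has Jacobian matrix $DF$, then
\begin{equation}\label{eq:stein}
\E\,w^\T F(w)=\E\tr(\Sigma\,DF(w)).
\end{equation}

\emph{Poincar\'e inequality} \cite[Th.~3.20]{BLM}. For a standard Gaussian vector
$X$, one has $\Var f(X):=\E|f(X)-\E f(X)|^2\le\E\|\nabla f(X)\|^2$. By the chain
rule,
\begin{equation}\label{eq:poincare}
\Var f(W)\le p^{-1}\max_a\|C_a\|\;\E\|\nabla f(W)\|_2^2.
\end{equation}

\emph{Concentration} \cite[Th.~5.6]{BLM}. If $f$ is real and $\ell$-Lipschitz,
then for all $t>0$,
\begin{equation}\label{eq:conc}
\p(|f(X)-\E f(X)|\ge t)\le2e^{-t^2/(2\ell^2)}.
\end{equation}

\emph{Norm of a Gaussian matrix} \cite[Th.~II.13]{DS}. For a standard real
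Gaussian $p\times n_a$ matrix $Z_a$,
\begin{equation}\label{eq:gordon}
\E\|Z_a\|\le\sqrt p+\sqrt{n_a}.
\end{equation}

\end{document}
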